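\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\dfn}{\stackrel{\Delta}{=}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}

\begin{document}
\title{A Short Proof of the Relations Between\\
Random Coding Exponents and Free Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2007, Merhav expressed the two exponents of a random code through the
free energies of its finite--temperature decoder: the correct decoding
exponent through the {\it glassy} free energy, and the error exponent
through the {\it paramagnetic} one. We give a short, self--contained proof
of both formulas, including their exponential tightness, for every discrete
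memoryless channel and every i.i.d.\ ensemble. After the partition function
is divided by its ensemble average, the exponent factors out exactly. What
remains is at most one, and at a suitable temperature it is at least
$e^{-O(\sqrt{n})}$, by Jensen's inequality and the variance of an i.i.d.\
sum. The proof needs no types, large deviations estimates, minimax theorem
or coding theorem, and it gives explicit bounds at every block length.
\end{abstract}

\section{Introduction}

The analogy between error correcting codes and disordered physical systems
goes back at least to Sourlas \cite{Sourlas}. It is especially close for a
random code $\{\bx_1,\ldots,\bx_M\}$. Given a channel output $\by$,
Ruj\'an's finite--temperature posterior \cite{Rujan} is the Boltzmann
distribution
\begin{equation}
\label{posterior}
P_\beta(\bx_m|\by)=\frac{P^\beta(\by|\bx_m)}{Z(\beta|\by)},\qquad
Z(\beta|\by)=\sum_{m=1}^M P^\beta(\by|\bx_m),
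\end{equation}
at temperature $T=1/\beta$. When the codewords are drawn independently of
$\by$, this is an instance of Derrida's random energy model \cite{Derrida},
with a paramagnetic phase at high temperatures and a glassy phase at low
ones \cite[Chap.\ 6]{MM}.

Merhav \cite{Merhav} showed that the free energies of these two phases
determine the random coding exponents. His main derivation gives the exact
exponent of the average probability of correct decoding, at rates above the
mutual information, in terms of the glassy free energy. It counts the
codewords at each distance from $\by$, proves double--exponential tail
bounds for these counts, and treats three classes of codebooks separately.
At rates below the mutual information, he writes Gallager's bound
\cite{Gallager65} in terms of the paramagnetic free energy, and refers to
\cite{Gallager73} for its tightness.

Other proofs are available. The counting method has since been streamlined
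into a calculus of moments of type class enumerators
\cite[Sec.\ 4.2.3]{MW}. Tridenski and Zamir \cite{TZ17,TZ18} treat both
exponents of the i.i.d.\ ensemble by the method of types. This is the
simplest earlier route that we know, and it has three stages: estimating
the contribution of each joint type, passing from types to arbitrary
distributions, and solving the resulting optimization problem by a
convexity or minimax argument. For optimal codes, Omura \cite{Omura} and
Dueck and K\"orner \cite{DK} apply the coding theorem to an auxiliary
channel and change the measure. Dueck and K\"orner add a codebook extension
step, without which the bound can be loose at high rates \cite{JT}.
Finally, the tightness proof for the error exponent in \cite{Gallager73}
(see also \cite{DZF}) uses a Bonferroni inequality at low rates and the
sphere--packing bound at high rates.

In this paper, we replace all these stages by one identity. We divide each
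Boltzmann weight by the ensemble average of $Z(\beta|\by)$, and we tilt the
distribution of $\by$. Each of the two probabilities then {\it equals} the
desired exponential times an expectation that involves only the normalized
weights. For correct decoding, this is the expectation of a power of the
largest weight. We bound it from above by using the sum of the weights, and
from below by using their Boltzmann average. For the error probability, we
sample two codewords from (\ref{posterior}) instead of one. Each lower
bound is a single chain of inequalities. The price is a remainder of order
$\sqrt{n}$ in the logarithm of the probability, where types would give
order $\log n$. This does not affect the exponents.

Several ingredients are borrowed. The upper bounds are those of Arimoto
\cite{Arimoto} and Gallager \cite{Gallager65}, and the tilted distribution
is the usual one associated with Gallager's function (see, e.g.,
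\cite{TZ18}). Applying Jensen's inequality to the denominator of a
posterior is the technique of Yassaee, Aref and Gohari \cite{YAG}, which is
the closest antecedent of our argument. Decoders that sample from
(\ref{posterior}) were studied in \cite{SMG,MerhavGLD,LCV}. Our
``planting'' of codewords is the familiar device of size--biasing
\cite{LPP}. The contribution here is the way these are combined to give the
matching lower bounds. The exponents themselves are not new.

The paper is organized as follows. Section 2 states the two results and
sets up the identity. Section 3 proves the result on correct decoding, and
Section 4 proves the one on the error exponent. The Appendix contains a
variance bound and a comparison with the definitions in \cite{Merhav}. We
do not discuss the side result of \cite{Merhav} on universal decoding.

\section{Notation Conventions, Background and Preliminaries}

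\subsection{Notation Conventions}

Capital letters denote random variables, lower case letters their values,
and boldface letters $n$--vectors. Logarithms are natural. The letter $Q$
denotes a joint distribution on $\calX\times\calY$, with marginal $Q(y)$
and conditional $Q(x|y)$, and $\bE_Q$ is the expectation under $Q$. As in
\cite{Merhav}, a function of $Y$ such as $H(Y)$ or $F_g(Y)$ depends only on
the distribution of $Y$, and $\max_Y$ ranges over all distributions on
$\calY$. We use the conventions $0\cdot\infty=0$, $0/0=0$ and $0^0=1$.

\subsection{Background and Preliminaries}

\subsubsection{The Free Energies and the Two Exponents}

Let $P(\by|\bx)=\prod_{i=1}^np(y_i|x_i)$ be a discrete memoryless channel
with finite alphabets $\calX$ and $\calY$, and let $d(x,y)=-\ln p(y|x)$.
Zero transition probabilities are allowed. The code has $M=e^{nR}\ge2$
codewords $\bX_1,\ldots,\bX_M$, whose letters are all drawn independently
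from a distribution $q$. In \cite{Merhav}, $q$ is uniform. After discarding
unused letters, we may assume that $q_{\min}\dfn\min_xq(x)>0$ and that every
output letter can occur. Let $I$ be the mutual information of $q(x)p(y|x)$.

The messages are equiprobable, and $\hat m$ is the maximum likelihood
decision, with ties broken arbitrarily. The ensemble averages of the
probabilities of correct decoding and of error are
\begin{equation}
\label{probs}
\bar P_c=\frac1M\,\bE\sum_{\by}\max_mP(\by|\bX_m),\qquad
\bar P_e=\frac1M\,\bE\sum_{\by}\sum_{m\ne\hat m}P(\by|\bX_m).
\end{equation}
Define
$$K(Q)=\bE_Q\ln\frac{Q(X|Y)}{q(X)}\ge0,$$
which is $\ln|\calX|-H_Q(X|Y)$ when $q$ is uniform. The glassy and
paramagnetic free energy densities are
\begin{equation}
\label{free}
F_g(Y)=\min_{K(Q)\le R}\bE_Q\,d(X,Y),\qquad
F_p(\beta,Y)=\min_Q\left[\bE_Q\,d(X,Y)+\frac{K(Q)-R}{\beta}\right],
\end{equation}
where both minima are over $Q(x|y)$, with the distribution of $Y$ fixed
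(see also Appendix A.2). The exponents found in \cite{Merhav} are
\begin{align}
E_c(R)&=R-\max_Y\,[H(Y)-F_g(Y)],\label{Ec}\\
E_r(R)&=\max_{0\le\rho\le1}\min_Y\,
[\rho\beta F_p(\beta,Y)-\bE\,\Gamma(Y)-H(Y)],\label{Er}
\end{align}
where in the second line $\beta=1/(1+\rho)$ and
$\Gamma(y)=\ln\sum_xq(x)p^\beta(y|x)$.

We shall prove that for every $n$ and every $M\ge2$, with
$\sigma=\sqrt{1+\ln^2q_{\min}}$,
\begin{align}
\tfrac12\,e^{-\sigma\sqrt n}\;\le\;e^{nE_c(R)}\bar P_c\;\le\;1
&\qquad\text{if }R\ge I,\label{mainc}\\
\tfrac1{18}\,e^{-6\sigma\sqrt n}\;\le\;e^{nE_r(R)}\bar P_e\;\le\;1
&\qquad\text{if }R\le I.\label{maine}
\end{align}
In particular, $E_c(R)$ and $E_r(R)$ are the exact exponents above and
below $I$, respectively.\footnote{For a fixed $R>0$ and
$M=\lceil e^{nR}\rceil$, apply the bounds at the rate $(\ln M)/n$, which
tends to $R$. Both exponents are continuous in $R$, since Sections 3 and 4
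show them to be suprema of affine functions with slopes in $[-1,1]$.}

\subsubsection{The Tilted Distribution}

For a temperature $T=1/\beta>0$, let
$$z(y)=\Big[\sum_xq(x)p^\beta(y|x)\Big]^T,\qquad
\Lambda(T)=\ln\sum_yz(y),\qquad
\ell(x,y)=\left[\frac{p(y|x)}{z(y)}\right]^\beta.$$
Since $\sum_xq(x)\ell(x,y)=1$, we can define a joint distribution by
$$Q_T(y)=e^{-\Lambda(T)}z(y),\qquad Q_T(x|y)=q(x)\ell(x,y).$$
The channel then factors as
\begin{equation}
\label{factor}
p(y|x)=z(y)\,\ell(x,y)^T=e^{\Lambda(T)}\,Q_T(y)\,\ell(x,y)^T.
\end{equation}
We also set
$$G(T)=(1-T)R-\Lambda(T),\qquad R_T=K(Q_T).$$
In Gallager's notation, $G(1+\rho)=E_0(\rho)-\rho R$. The rate $R_T\ge0$ is
continuous in $T$, and $R_1=I$ because $Q_1(x,y)=q(x)p(y|x)$. We need no
other property of $R_T$.

For every $Q$, we have
\begin{align}
\bE_Q\,d(X,Y)+TK(Q)&\ge-\bE_Q\ln z(Y),
&&\text{with equality if }Q(x|y)=Q_T(x|y),\label{gibbs1}\\
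H_Q(Y)+\bE_Q\ln z(Y)&\le\Lambda(T),
&&\text{with equality if }Q(y)=Q_T(y).\label{gibbs2}
\end{align}
Indeed, by (\ref{factor}), the two gaps are the divergences
$T\,\bE_Q\ln[Q(X|Y)/Q_T(X|Y)]$ and $\bE_Q\ln[Q(Y)/Q_T(Y)]$.

\subsubsection{The Normalized Partition Function}

From now on, $\bY$ has i.i.d.\ letters drawn from $Q_T(y)$,
{\it independently of the code}. Put
$$U_m=\frac1M\prod_{i=1}^n\ell(X_{m,i},Y_i),\qquad S=\sum_{m=1}^MU_m.$$
Given $\bY$, the weights $U_m$ are i.i.d.\ with mean $1/M$. Their sum $S$
is the partition function divided by its ensemble average, and $U_m/S$ is
the posterior (\ref{posterior}). By (\ref{factor}),
$$\frac1MP(\bY|\bX_m)=e^{-nG(T)}\,U_m^T\prod_{i=1}^nQ_T(Y_i).$$
Hence (\ref{probs}) becomes, exactly and for every $T>0$,
\begin{equation}
\label{identity}
e^{nG(T)}\bar P_c=\bE\max_mU_m^T,\qquad
e^{nG(T)}\bar P_e=\bE\sum_{m\ne\hat m}U_m^T.
\end{equation}

For $k=1,2$, let $\bE_k$ denote expectation when the first $k$ codewords
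are {\it planted}: given $\bY$, they are drawn independently from
$\prod_iQ_T(x_i|Y_i)$, while the other codewords are drawn as before. The
likelihood ratio of a planted codeword is $MU_m$. Thus, for any function
$f\ge0$ of $\bY$ and the code,
\begin{equation}
\label{plant}
M^k\,\bE\{U_1\cdots U_k\,f\}=\bE_kf.
\end{equation}
Each unplanted weight still has mean $1/M$, so
\begin{equation}
\label{mean}
\bE_k\{S\,|\,\bY,\bX_1,\ldots,\bX_k\}\le1+U_1+\cdots+U_k.
\end{equation}
For a planted codeword, the pairs $(X_{m,i},Y_i)$ are i.i.d.\ under $Q_T$,
and $\ln\ell(X_{m,i},Y_i)$ has mean $R_T$ and variance at most $\sigma^2$
(Appendix A.1). Therefore, for $m\le k$,
\begin{equation}
\label{xi}
U_m=e^{n(R_T-R)+\xi_m},\qquad\text{where }\ \bE_k\,\xi_m^2\le n\sigma^2.
\end{equation}

\section{The Correct Decoding Exponent}

Let $R\ge I$. Fix any $T\in(0,1]$ with $R_T\le R$ (for instance, $T=1$),
and put
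$$g=T(R-R_T)\ge0.$$
We compare both $\bar P_c$ and $E_c(R)$ with $G(T)$, and then make $g$
vanish.

The largest weight is at most $S$, so by (\ref{identity}) and the concavity
of $s\mapsto s^T$,
\begin{equation}
\label{cup}
e^{nG(T)}\bar P_c\le\bE S^T\le(\bE S)^T=1.
\end{equation}
On the other hand, a maximum is at least an average, so
\begin{equation}
\label{clow}
\begin{aligned}
e^{nG(T)}\bar P_c
&\ge\bE\sum_m\frac{U_m}{S}\,U_m^T=\bE_1\frac{U_1^T}{S}
\ge\bE_1\frac{U_1^T}{1+U_1}\\
&\ge e^{-ng}\,\bE_1\frac{e^{T\xi_1}}{1+e^{\xi_1}}
\ge\tfrac12\,e^{-ng}\,\bE_1e^{-|\xi_1|}
\ge\tfrac12\,e^{-ng-\sigma\sqrt n}.
\end{aligned}
\end{equation}
In the first line, the equality is symmetry and (\ref{plant}), and the next
step is Jensen's inequality for $1/s$, together with (\ref{mean}). In the
second line, we used in turn (\ref{xi}) with $R_T\le R$, the inequality
$1+e^\xi\le2e^{\max\{\xi,0\}}$ with $0<T\le1$, and Jensen's inequality with
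$\bE_1|\xi_1|\le\sigma\sqrt n$.

Next, by (\ref{free}) and (\ref{Ec}), $E_c(R)$ is the minimum of
$R-H_Q(Y)+\bE_Q\,d(X,Y)$ over all joint distributions with $K(Q)\le R$.
Combining (\ref{gibbs1}) and (\ref{gibbs2}) gives
\begin{equation}
\label{gibbs}
R-H_Q(Y)+\bE_Q\,d(X,Y)\ge G(T)+T[R-K(Q)],
\end{equation}
with equality at $Q=Q_T$. Since $Q_T$ satisfies the constraint,
\begin{equation}
\label{sandwich}
G(T)\le E_c(R)\le G(T)+g.
\end{equation}
Together, (\ref{cup}), (\ref{clow}) and (\ref{sandwich}) yield
$$\tfrac12\,e^{-ng-\sigma\sqrt n}\le e^{nE_c(R)}\bar P_c\le e^{ng}.$$

If $R_T=R$ for some $T\in(0,1]$, we choose this $T$, and then $g=0$.
Otherwise, continuity and $R_1=I\le R$ imply that $R_T<R$ throughout
$(0,1]$. We then let $T\to0$ with $n$ fixed, so that $g\le TR\to0$. In both
cases, (\ref{mainc}) follows, and the proof is complete.

The equation $R_T=R$ has a physical meaning: it says that $T$ is the
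temperature of the glass transition for outputs distributed according to
$Q_T(y)$. The first inequality in (\ref{sandwich}) holds for all $T>0$, so
we have also shown that
\begin{equation}
\label{closed}
E_c(R)=\sup_{0<T\le1}G(T).
\end{equation}
Thus Arimoto's use of Jensen's inequality, which \cite{Merhav} suspected of
being loose, is tight once $T$ is optimized, in agreement with \cite{TZ17}.
Note also that the argument needs only pairwise independence of the
codewords, if each term of the sum in (\ref{clow}) is bounded separately.
It therefore applies to random linear coset codes as well.

As an example, take the binary symmetric channel (BSC) with crossover
probability $0<p<1/2$, uniform $q$, and $I\le R<\ln2$. Under $Q_T$, the
letter $Y$ is uniform, and $X\ne Y$ with probability
$p_\beta=p^\beta/[p^\beta+(1-p)^\beta]$. Hence $R_T=\ln2-h(p_\beta)$, where
$h$ is the binary entropy. The equation $R_T=R$ says that $p_\beta$ is the
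Gilbert--Varshamov distance $\delta=\delta_{GV}(R)$. Evaluating
(\ref{gibbs}) at $Q_T$ gives
$$E_c(R)=-h(\delta)+\delta\ln\frac1p+(1-\delta)\ln\frac1{1-p}
=D(\delta\|p),$$
as found in \cite{Merhav}.

\section{The Random Coding Error Exponent}

Now let $R\le I$ and $T=1+\rho\in[1,2]$. By (\ref{gibbs1}),
$F_p(\beta,Y)=-TR-\bE\ln z(Y)$. Since $\Gamma=\beta\ln z$, (\ref{gibbs2})
gives
$$\min_Y\,[\rho\beta F_p(\beta,Y)-\bE\,\Gamma(Y)-H(Y)]
=\min_Y\,[-\rho R-\bE\ln z(Y)-H(Y)]=G(T).$$
Hence $E_r(R)=\max_{1\le T\le2}G(T)$.

If $m\ne\hat m$, then $U_m\le U_{\hat m}\le S-U_m$. By (\ref{identity}),
(\ref{plant}), (\ref{mean}) and the concavity of $s\mapsto s^\rho$,
\begin{equation}
\label{eup}
e^{nG(T)}\bar P_e\le\bE\sum_mU_m(S-U_m)^\rho=\bE_1(S-U_1)^\rho\le1.
\end{equation}
This is the bound of \cite{Merhav} for each $\rho$, and maximizing $G(T)$
gives the upper bound in (\ref{maine}).

For the lower bound, choose $T\in[1,2]$ with $R_T=R$ if there is one.
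Otherwise, continuity and $R_1=I\ge R$ imply that $R_2>R$, and we choose
$T=2$. In both cases, $\mu=n(R_T-R)$ satisfies $\mu\ge0$ and $T\mu=2\mu$.
With two planted codewords and $\Delta=\max\{|\xi_1|,|\xi_2|\}$,
(\ref{xi}) then gives
\begin{equation}
\label{two}
\min\{U_1,U_2\}^T\ge e^{2\mu-2\Delta},\qquad
1+U_1+U_2\le3e^{\mu+\Delta},\qquad
\bE_2\Delta\le\sigma\sqrt{2n}.
\end{equation}
Of any two distinct messages $m$ and $m'$, at least one differs from
$\hat m$, so $\sum_{j\ne\hat m}U_j^T\ge\min\{U_m,U_{m'}\}^T$. We average
this over ordered pairs with the weights $U_mU_{m'}/S^2$, whose total is at
most one. By (\ref{identity}),
\begin{equation}
\label{elow}
\begin{aligned}
e^{nG(T)}\bar P_e
&\ge\bE\sum_{m\ne m'}\frac{U_mU_{m'}}{S^2}\min\{U_m,U_{m'}\}^T
=\frac{M-1}{M}\,\bE_2\frac{\min\{U_1,U_2\}^T}{S^2}\\
&\ge\tfrac12\,\bE_2\frac{\min\{U_1,U_2\}^T}{(1+U_1+U_2)^2}
\ge\tfrac1{18}\,\bE_2e^{-4\Delta}
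\ge\tfrac1{18}\,e^{-6\sigma\sqrt n}.
\end{aligned}
\end{equation}
The equality is symmetry and (\ref{plant}). The second line uses Jensen's
inequality for $1/s^2$ with (\ref{mean}), then (\ref{two}), and finally
Jensen's inequality with $4\sqrt2<6$. Since $G(T)\le E_r(R)$, this
completes the proof of (\ref{maine}).

For the BSC, the definition of $\Lambda$ gives
$$G(1+\rho)=\rho\ln2-(1+\rho)\ln\left[p^{1/(1+\rho)}+(1-p)^{1/(1+\rho)}
\right]-\rho R,$$
which is Gallager's expression. Our choice of temperature is $T=2$ for
$R\le\ln2-h(p_{1/2})$, and the solution of $p_\beta=\delta_{GV}(R)$ for the
remaining rates up to $I$. Sections 3 and 4 therefore follow the same
curve, the boundary of the glassy phase, with $T\le1$ for correct decoding
and $T\ge1$ for errors.

\section*{Appendix}

\subsection*{A.1 The Variance Bound}

The variance of $\ln\ell(X,Y)$ under $Q_T$ is at most
$$\sum_{x,y}Q_T(y)\,q(x)\,\ell(x,y)\ln^2\ell(x,y).$$
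The terms with $\ell\le1$ contribute at most $1$, because
$t\ln^2t\le4/e^2<1$ on $[0,1]$. The other terms contribute at most
$\ln^2q_{\min}$, because $\ell(x,y)=Q_T(x|y)/q(x)\le1/q_{\min}$ and
$Q_T(y)q(x)\ell(x,y)$ sums to one. The total is at most $\sigma^2$.

\subsection*{A.2 Comparison with the Definitions in \cite{Merhav}}

In \cite{Merhav}, $F_p(\beta,Y)$ is the expression in brackets in
(\ref{free}), evaluated at $Q_{1/\beta}(x|y)$. By (\ref{gibbs1}), this is
its minimum. The glassy free energy is defined there as $\bE_Q\,d(X,Y)$ at
$Q(x|y)=Q_{1/\beta_R}(x|y)$, where $\beta_R$ is chosen so that $K(Q)=R$.
By (\ref{gibbs1}) with $T=1/\beta_R$, no conditional distribution with
$K\le R$ gives a smaller value, so this agrees with (\ref{free}).

For some distributions of $Y$, no such $\beta_R$ exists. Our $F_g(Y)$ is in
all cases the zero--temperature limit of the free energy of the incorrect
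codewords, which \cite{Merhav} defines by
$$F_e(\beta,Y)=\min_{K(Q)\le R}
\left[\bE_Q\,d(X,Y)+\frac{K(Q)-R}{\beta}\right].$$
Indeed, $F_g(Y)-R/\beta\le F_e(\beta,Y)\le F_g(Y)$.

Finally, one passing remark in \cite{Merhav} needs a correction. It states
that the maximum in (\ref{Ec}) equals $\ln\sum_ye^{-f_g(y)}$, where
$f_g(y)$ is the mean of $d(X,y)$ under $Q_{1/\beta_R}(x|y)$. This overlooks
the dependence of $\beta_R$ on the distribution of $Y$. The statement is
true for the BSC, but false in general. For the binary erasure channel with
erasure probability $\epsilon\in(0,1)$ and uniform $q$, it gives
$\ln(2-\epsilon)$, whatever the value of $\beta_R$. This exceeds
$I=(1-\epsilon)\ln2$, so the exponent would be negative at rates just above
$I$. The explicit formula that holds for all channels is (\ref{closed}).

\end{document}
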